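\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\F{\mathbf F}
\def\S{\mathfrak S}
\def\cG{\mathcal G}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Mass formulas for Weyl groups and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kedlaya asked which Weyl groups satisfy an analogue of the Serre--Bhargava mass formula over local fields. We show that, in odd residue characteristic $p$, the expected formula holds exactly when $p$ is not a torsion prime of the root system. At an odd torsion prime the mass is strictly smaller, over every local field. We also treat the series $D_n$ in characteristic $2$. It follows that the irreducible Weyl groups with a mass formula valid over all local fields are those of types $A$, $B$ and $C$.
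\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $K$ be a non-archimedean local field, of any characteristic, with absolute Galois group $G$. Let $q$ be the order of its residue field and $p$ the residue characteristic. We write $x=q^{-1}$ throughout. Serre \cite{Se1} proved that for every $n\geq 1$
\begin{equation}\label{serre}
\sum_{L}\frac{x^{d(L/K)-n+1}}{|\Aut(L/K)|}=1 .
\end{equation}
Here $L$ runs over the isomorphism classes of separable totally ramified extensions of degree $n$, and $d(L/K)$ is the valuation of the discriminant. Bhargava \cite{Bh} deduced a count of all \'etale algebras of degree $n$. The answer is a polynomial in $x$ which does not depend on $p$.

Kedlaya \cite{Ke} restated this in terms of Galois representations. Let $\Phi$ be a root system spanning a $\Q$-vector space $V$, and let $W$ be its Weyl group. The \emph{mass} of $W$ is
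$$M(K,W)=\frac1{|W|}\sum_{\rho\colon G\to W}x^{a(\rho)},$$
where $\rho$ is continuous and $a(\rho)$ is its Artin conductor on $V$. If $p\nmid |W|$, the mass equals
$$T_W(x)=\sum_{[g]}x^{\rk(g-1)},$$
the sum being over the conjugacy classes of $W$. One says that $W$ has a \emph{uniform mass formula} if a single polynomial in $x$ gives $M(K,W)$ for all $K$. That polynomial must be $T_W$.

Kedlaya asked for which Weyl groups, and in which residue characteristics, the equality $M(K,W)=T_W(x)$ survives wild ramification. It always does in type $A$, by Bhargava's theorem, and in types $B$ and $C$, by \cite{Ke}. It holds in odd residue characteristic for $G_2$, by \cite{Ke}, and for $D_n$, by Gulotta's appendix to that paper. It can fail in residue characteristic $2$ for $G_2$ and $D_4$ (\emph{loc.\ cit.}). Wood \cite{Wo} later studied other weights than the Artin conductor, and Wood and Yasuda \cite{WY} related masses to the wild McKay correspondence. To our knowledge the groups $F_4$, $E_6$, $E_7$ and $E_8$ had remained open, and no Weyl group was known to fail at an odd prime.

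\subsection{Statement of the results}

The odd torsion primes of the irreducible root systems (see \cite{St2}) are given by the pairs
\begin{equation}\label{list}
(\Phi,p)=(F_4,3),\ (E_6,3),\ (E_7,3),\ (E_8,3),\ (E_8,5).
\end{equation}
For $m\geq1$ put
$$\sigma(m)=\sum_L\frac{x^{m(d(L/K)-p+1)}}{|\Aut(L/K)|},$$
where $L$ runs over the classes of separable totally ramified extensions of degree $p$. Since $d(L/K)\geq p$, formula \eqref{serre} gives $\sigma(1)=1$ and $\sigma(m)\leq x^{m-1}$.

\begin{theo}\label{main}
Let $\Phi$ be irreducible and let $K$ be a local field of odd residue characteristic $p$. If $(\Phi,p)$ is not in the list \eqref{list}, then $M(K,W)=T_W(x)$. If it is, then $M(K,W)<T_W(x)$. More precisely,
$$T_W(x)-M(K,W)=\begin{cases}
x^4\,(1-\sigma(2))&\text{for }(F_4,3),\\
x^8\,(1-\sigma(2))&\text{for }(E_8,5),\\
x^6\,\eta&\text{for }(E_6,3),\\
x^6(1+x)\,\eta&\text{for }(E_7,3),
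\end{cases}$$
for a number $\eta=\eta(K)\geq 1-2x-x^2-x^4$. For $(E_8,3)$ the difference is at least $x^8/9$.
\end{theo}

\begin{theo}\label{class}
The Weyl group of an irreducible root system has a uniform mass formula if and only if the root system is of type $A$, $B$ or $C$.
\end{theo}

We sort the homomorphisms $\rho$ by the subspace of $V$ fixed by wild inertia. Its orthogonal is spanned by a parabolic subsystem. Section 2 shows that the subsystems of type $A$ contribute exactly what $T_W$ predicts. This gives the equality in Theorem \ref{main} for all types at once, including the known cases.

What is left comes from wild inertia acting without fixed vectors on a system of type $F_4$, $E_6$ or $E_8$. In Section 3 we compute this contribution when the Sylow subgroup is abelian. In Section 4 we bound it in the other cases. Section 5 treats $D_n$ in characteristic $2$ and proves Theorem \ref{class}. The masses of $F_4$ and $E_n$ in residue characteristic $2$ are not needed, and we do not determine them.

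\subsection{Recollections on ramification}\label{recall}

We refer to \cite{Se2} for the following facts. Let $P\subset I\subset G$ be the wild inertia and inertia groups, and let $G^s$ be the ramification groups in the upper numbering. We write $G^{s+}$ for the closure of $\bigcup_{s'>s}G^{s'}$, and $G_{\rm t}=G/P$. A homomorphism is \emph{tame} if it factors through $G_{\rm t}$.

\begin{itemize}
\item[(i)] The group $G_{\rm t}$ has topological generators $\tau$ and $\varphi$, where $\tau$ generates tame inertia. A homomorphism from $G_{\rm t}$ to a finite group $\Gamma$ amounts to the pair $(g,f)$ of their images, where $g$ has order prime to $p$ and $fgf^{-1}=g^q$. Hence, given a conjugacy class of elements of order prime to $p$, there are $|\Gamma|$ homomorphisms sending $\tau$ into it if it is stable under $g\mapsto g^q$, and none otherwise.

\item[(ii)] The group $G_{\rm t}$ has $p$-cohomological dimension $1$. So a tame homomorphism has a tame lift through any surjection of finite groups whose kernel is a $p$-group. If $A$ is a finite $\F_p[G_{\rm t}]$-module, then $H^0(G_{\rm t},A)$ and $H^1(G_{\rm t},A)$ have the same order, so that $|Z^1(G_{\rm t},A)|=|A|$.

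\item[(iii)] We have $a(\rho)=\codim V^{\rho(I)}+\Sw(\rho)$. The Swan conductor $\Sw(\rho)$ is an integer which depends only on $\rho|_P$. If $L/K$ is separable with residue degree $f$, then
$$\Sw_K(\Ind_L^K U)=\bigl(d(L/K)-[L:K]+f\bigr)\dim U+f\,\Sw_L(U).$$
The first term vanishes when $L/K$ is tame.
\end{itemize}

\section{Reduction to wild inertia without fixed vectors}

In Sections 2 to 4 the prime $p$ is odd. We first express $T_W$ as a mass. Put
$$G^\flat=G_{\rm t}\times\Z_p .$$
We call $\Z_p$ its wild inertia group and $\overline{\langle\tau\rangle}\times\Z_p$ its inertia group. All Swan conductors for $G^\flat$ are defined to be $0$, and $a(\rho)$ is then defined by the first formula of (iii).

\begin{lem}\label{flat}
We have $T_W(x)=|W|^{-1}\sum_{\rho\colon G^\flat\to W}x^{a(\rho)}$.
\end{lem}
\begin{proof}
Write $g\in W$ as a commuting product $g'u$, where $u$ is its $p$-part. A homomorphism $\rho$ with $\rho(\tau,1)=g$ amounts to an element $f$ with $fgf^{-1}=g'^{\,q}u$. The right side generates $\langle g\rangle$. It is therefore conjugate to $g$, because the characters of $W$ are rational. So the number of choices of $f$ is the order of the centralizer of $g$. Finally, $a(\rho)=\rk(g-1)$.
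\end{proof}

From now on $\cG$ denotes either $G$ or $G^\flat$. Let $\Psi\subset\Phi$ be a root subsystem and $U_\Psi$ its span. The stabilizer of $\Psi$ in $W$ is $N_\Psi=W(\Psi)\rtimes D_\Psi$, where $D_\Psi$ is the stabilizer of a base of $\Psi$.

\begin{defin}
For a homomorphism $\psi\colon\cG\to D_\Psi$ we put
$$e(\Psi,\psi)=\frac1{|W(\Psi)|}\sum_\rho x^{\Sw(\rho|U_\Psi)},$$
where $\rho\colon\cG\to N_\Psi$ runs over the lifts of $\psi$ for which wild inertia fixes no nonzero vector of $U_\Psi$. For a subgroup $\Gamma\subset W$ we put
$$e(\Gamma)=\frac1{|\Gamma|}\sum_\rho x^{\Sw(\rho)},$$
where $\rho\colon\cG\to\Gamma$ runs over the homomorphisms for which wild inertia fixes no nonzero vector of $V$. We write $e$ when $\cG=G$, and $e^\flat$ when $\cG=G^\flat$.
\end{defin}

All terms are nonnegative, so these sums may be rearranged freely. Their finiteness will follow from the computations below. By the proof of Lemma \ref{flat}, $e^\flat(W)$ is the number of conjugacy classes of $W$ whose $p$-part fixes no nonzero vector.

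\begin{lem}\label{typeA}
Suppose that each component of $\Psi$ has type $A_{n-1}$, for some power $n$ of $p$ which may depend on the component. Then $e(\Psi,\psi)=e^\flat(\Psi,\psi)=1$ for every tame $\psi$.
\end{lem}
\begin{proof}
The lifts of $\psi$ are the cocycles of $\cG$ with values in $W(\Psi)$. The sum is a product over the orbits of $\cG$ on the components, so we may assume that there is one orbit.

Let $\Psi_1$ be a component, $U_1$ its span and $\cG_L$ its stabilizer. The extension $L/K$ is tame. By Shapiro's lemma, restriction is an equivalence between the groupoid of $W(\Psi)$-torsors for $\cG$ and that of $W(\Psi_1)$-torsors for $\cG_L$. Our sum is a sum over the isomorphism classes of the first groupoid, weighted by the inverse orders of the automorphism groups. It can therefore be computed in the second.

We have $\Aut(\Psi_1)=\S_n\times\{\pm1\}$. Thus the cocycles of $\cG_L$ correspond to the homomorphisms $\rho_1\colon\cG_L\to\S_n$, and $U_1$ is the standard representation twisted by a fixed tame character. Moreover $U_\Psi$ is induced from $U_1$. By (iii) the weight is $x_L^{\Sw_L(\rho_1)}$, where $x_L^{-1}$ is the order of the residue field of $L$. The condition on fixed vectors says that wild inertia is transitive on the $n$ letters.

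For $\cG=G$, this means that $\rho_1$ defines a totally ramified extension of $L$ of degree $n$. The sum is $1$ by \eqref{serre}. For $\cG=G^\flat$, the generator of $\Z_p$ must go to one of the $(n-1)!$ cycles of length $n$. The tame group of $L$ has $n$ homomorphisms to the centralizer of that cycle. The sum is again $1$.
\end{proof}

Let $R\subset W$ be a $p$-group. The pointwise stabilizer of $V^R$ is a parabolic subgroup $W(\Psi)$ containing $R$, and $U_\Psi=(V^R)^\perp$. We call $\Psi$ the \emph{support} of $R$.

\begin{lem}\label{support}
Let $\Phi$ be irreducible and let $\Psi$ be the support of a $p$-subgroup. One of the following holds.
\begin{itemize}
\item[(1)] Every component of $\Psi$ has type $A_{n-1}$ with $n$ a power of $p$.
\item[(2)] $\Psi=\Phi$, and $(\Phi,p)$ is $(G_2,3)$, $(F_4,3)$, $(E_6,3)$, $(E_8,3)$ or $(E_8,5)$.
\item[(3)] $p=3$, the system $\Psi$ has type $E_6$, and $\Phi$ has type $E_7$ or $E_8$.
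\end{itemize}
\end{lem}
\begin{proof}
For each component of $\Psi$, a Sylow $p$-subgroup of its Weyl group fixes no nonzero vector of its span. In type $A_{n-1}$ this forces $n$ to be a power of $p$. It excludes types $B_n$, $C_n$ and $D_n$, where $\S_n$ contains a Sylow subgroup.

For an exceptional pair not listed in (2), a comparison of orders shows that the Sylow subgroup is trivial or lies in a proper parabolic subgroup of type $A_4$, $A_6$ or $E_6$. Finally, among the systems in (2), only $E_6$ can be a component of a proper parabolic subsystem. The rank then leaves no room for a further component of rank at least $2$.
\end{proof}

For $p=3$ we define
$$\eta=e^\flat(W(E_6))-e(W(E_6)),$$
where $W(E_6)$ acts on its reflection representation.

\begin{prop}\label{reduction}
If $(\Phi,p)$ is not in the list \eqref{list}, then $M(K,W)=T_W(x)$. Otherwise
$$T_W(x)-M(K,W)=\begin{cases}
x^{\dim V}\bigl(e^\flat(W)-e(W)\bigr)&\text{for }(F_4,3),\ (E_6,3),\ (E_8,5),\\
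x^6(1+x)\,\eta&\text{for }(E_7,3),\\
x^6(1+x)^2\eta+x^8\bigl(e^\flat(W)-e(W)\bigr)&\text{for }(E_8,3).
\end{cases}$$
\end{prop}
\begin{proof}
Given $\rho\colon G\to W$, let $\Psi$ be the support of $\rho(P)$. Since $P$ is normal, $\rho$ takes its values in $N_\Psi$, and its projection $\psi$ to $D_\Psi$ is tame. As $W(\Psi)$ acts trivially on $U_\Psi^\perp$, we have
$$a(\rho)=\dim U_\Psi+\Sw(\rho|U_\Psi)+c(\psi),\qquad c(\psi)=\rk\bigl(\psi(\tau)-1\mid U_\Psi^\perp\bigr).$$
Summing over the $W$-orbits of supports gives
$$M(K,W)=\sum_{[\Psi]}\frac{x^{\dim U_\Psi}}{|D_\Psi|}\sum_{\psi\colon G_{\rm t}\to D_\Psi}x^{c(\psi)}\,e(\Psi,\psi).$$
By Lemma \ref{flat}, the same formula with $e^\flat$ in place of $e$ gives $T_W(x)$. We compare the two in each case of Lemma \ref{support}.

In case (1) the terms agree by Lemma \ref{typeA}. In case (2) they are $x^{\dim V}e(W)$ and $x^{\dim V}e^\flat(W)$. These agree for $(G_2,3)$: apply Lemma \ref{typeA} to the subsystem of long roots, whose Weyl group has index $2$ in $W$.

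In case (3) there is one orbit of supports. Since $\Aut(E_6)=W(E_6)\times\{\pm1\}$, the lifts of $\psi$ correspond to the homomorphisms to $W(E_6)$, the action on $U_\Psi$ being twisted by a tame character. Hence $e^\flat(\Psi,\psi)-e(\Psi,\psi)=\eta$ for every $\psi$. The group $D_\Psi$ acts faithfully on $U_\Psi^\perp$. It acts as $\{\pm1\}$ for $E_7$, and as $\Aut(A_2)=\S_3\times\{\pm1\}$ for $E_8$. By (i), the sum $|D_\Psi|^{-1}\sum_\psi x^{c(\psi)}$ is $1+x$ in the first case and $1+2x+x^2$ in the second.
\end{proof}

\section{Abelian Sylow subgroups}

For a $p$-subgroup $R$ of $\Gamma\subset W$ with $V^R=0$, let $e(\Gamma;R)$ be the part of $e(\Gamma)$ in which the image of wild inertia is $\Gamma$-conjugate to $R$. Define $e^\flat(\Gamma;R)$ in the same way. Neither quantity changes when $\Gamma$ is replaced by the normalizer $N_\Gamma(R)$.

\subsection{Wild inertia of order $p$}

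Let $C\subset W$ have order $p$, with $V^C=0$, and write $\dim V=m(p-1)$. Let $\Gamma\subset W$ contain $C$ as a normal subgroup. Put $\overline\Gamma=\Gamma/C$, and let $\kappa\colon\overline\Gamma\to\F_p^\times$ give the action on $C$. For a character $\chi\colon G_{\rm t}\to\F_p^\times$ set
$$w_\chi(\overline\Gamma)=\frac{p-1}{|\overline\Gamma|}\,\bigl|\{\psi\colon G_{\rm t}\to\overline\Gamma\ \mid\ \kappa\psi=\chi\}\bigr| .$$

\begin{lem}\label{cyclic}
If $w_\chi(\overline\Gamma)\leq w$ for all $\chi$, then $e(\Gamma;C)\leq w\,\sigma(m)$. If $w_\chi(\overline\Gamma)=w$ for all $\chi$, then $e(\Gamma;C)=w\,\sigma(m)$ and $e^\flat(\Gamma;C)=w$.
\end{lem}
\begin{proof}
A pair $(\chi,c)$ with $c\in Z^1(G,\F_p(\chi))$ is a homomorphism from $G$ to $\F_p\rtimes\F_p^\times$, the normalizer of a Sylow $p$-subgroup of $\S_p$. Let $s(c)$ be its Swan conductor on the standard representation, and put
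$$S_\chi=\frac1{p(p-1)}\sum_{c|_P\neq0}x^{m\,s(c)}.$$
Then $\sum_\chi S_\chi=\sigma(m)$.

Let $\psi\colon G_{\rm t}\to\overline\Gamma$ satisfy $\kappa\psi=\chi$. By (ii) it has a tame lift $\tilde\psi$. Its lifts to $G$ are then the maps $c\tilde\psi$ with $c\in Z^1(G,\F_p(\chi))$. On $P$ such a lift equals $c$, so its Swan conductor on $V$ is $m\,s(c)$. Therefore $e(\Gamma;C)=\sum_\chi w_\chi(\overline\Gamma)S_\chi$.

In $G^\flat$ the subgroup $\Z_p$ is central. So a lift which is nontrivial on it exists only if $\chi=1$, and then there are $p(p-1)$ of them. Hence $e^\flat(\Gamma;C)=w_1(\overline\Gamma)$.
\end{proof}

We use the following results of Springer \cite{Sp} on regular elements. For each pair in the table, the elements of order $p$ without nonzero fixed vectors form one conjugacy class of $W$. Their centralizer is the complex reflection group whose degrees are the degrees of $W$ divisible by $p$. For the structure of these groups see \cite{LT}.
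$$\begin{array}{c|cccc}
(\Phi,p)&(F_4,3)&(E_8,5)&(E_8,3)&(E_6,3)\\ \hline
\text{centralizer}&C\times\mathrm{SL}_2(\F_3)&C\times\mathrm{SL}_2(\F_5)&C\times\mathrm{Sp}_4(\F_3)&3^{1+2}\rtimes\mathrm{SL}_2(\F_3)
\end{array}$$
The alternating form in the next proof is the one studied by Reeder \cite{Re}.

\begin{lem}\label{gsp}
In the first three cases of the table, $N_W(C)/C\simeq\mathrm{GSp}_m(\F_p)$, and $\kappa$ is the similitude character.
\end{lem}
\begin{proof}
Let $\zeta$ generate $C$. Let $\Lambda$ be the root lattice, with an invariant integral form of discriminant prime to $p$. It is a module over the ring of $p$-th cyclotomic integers, and $\Lambda/(1-\zeta)\Lambda\simeq\F_p^m$. The formula
$$\langle u,v\rangle=\bigl(p(1-\zeta)^{-1}u,\,v\bigr)\bmod p$$
defines a nondegenerate form on this quotient. It is alternating because $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}=1$.

Since $(1-\zeta^b)/(1-\zeta)\equiv b$ modulo $1-\zeta$, an element $g\in N_W(C)$ multiplies the form by $\kappa(g)$. We get a homomorphism $N_W(C)\to\mathrm{GSp}_m(\F_p)$. Its kernel consists of the elements of the centralizer which are congruent to $1$ modulo $1-\zeta$. It is a normal $p$-subgroup containing $C$, so it equals $C$ by the table. The image contains $\mathrm{Sp}_m(\F_p)$ by comparison of orders. Lastly $\kappa$ is onto, because all generators of $C$ are conjugate.
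\end{proof}

\subsection{The pairs $(F_4,3)$ and $(E_8,5)$}

\begin{prop}\label{ranktwo}
For $(F_4,3)$ and $(E_8,5)$ we have $e^\flat(W)-e(W)=1-\sigma(2)$.
\end{prop}
\begin{proof}
In both cases $\Phi$ contains a subsystem $\Sigma$ of type $2A_{p-1}$ spanning $V$. A Sylow $p$-subgroup $E\simeq(\Z/p)^2$ of $W(\Sigma)$ is a Sylow subgroup of $W$. Put $N=N_\Sigma$. The order of $D_\Sigma$ is prime to $p$, so Lemma \ref{typeA} gives $e(N)=e^\flat(N)$.

The roots lying in the two isotypic components of $V$ under $E$ form $\Sigma$. Hence $N_W(E)\subset N$ and $e(W;E)=e(N;E)$. For $G^\flat$ the image of wild inertia is cyclic, so $E$ does not occur. Any other $p$-subgroup of $W$, or of $N$, without nonzero fixed vectors is conjugate in that group to a fixed $C\subset E$ generated by a pair of $p$-cycles. Subtracting the equality for $N$, we find
\begin{equation}\label{diff}
e^\flat(W)-e(W)=\bigl(e^\flat(W;C)-e(W;C)\bigr)-\bigl(e^\flat(N;C)-e(N;C)\bigr).
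\end{equation}

By Lemma \ref{gsp}, $N_W(C)/C=\mathrm{GL}_2(\F_p)$ and $\kappa=\det$. The group $E$ is the product of the projections of $C$ to the two factors of $W(\Sigma)$. So $N_N(C)=N_W(C)\cap N_W(E)$, and $N_N(C)/C$ is a Borel subgroup $B$.

Let $\overline\Gamma$ be $\mathrm{GL}_2(\F_p)$ or $B$. A semisimple element $g$ of $\overline\Gamma$ is conjugate to $g^q$, and $\det$ maps its centralizer onto $\F_p^\times$. By (i), $w_\chi(\overline\Gamma)$ is thus the number of semisimple classes of determinant $\chi(\tau)$. This number is $p$ for $\mathrm{GL}_2(\F_p)$ and $p-1$ for $B$. By Lemma \ref{cyclic}, the right side of \eqref{diff} is $p(1-\sigma(2))-(p-1)(1-\sigma(2))$.
\end{proof}

\section{The groups $E_6$, $E_7$ and $E_8$ in residue characteristic $3$}

In this section $p=3$, so $x\leq1/3$. The $3$-part of an element fixes no nonzero vector exactly when all eigenvalues of the element have order divisible by $3$. By Carter's tables \cite{Ca}, these classes are determined by their characteristic polynomials. Writing $\phi_d$ for the cyclotomic polynomials, they are
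\begin{align*}
E_6:&\quad \phi_3^3,\ \phi_3\phi_6^2,\ \phi_3\phi_{12},\ \phi_9;\\
E_8:&\quad \phi_3^4,\ \phi_3^2\phi_6^2,\ \phi_6^4,\ \phi_3^2\phi_{12},\ \phi_6^2\phi_{12},\ \phi_{12}^2,\ \phi_{15},\ \phi_{24},\ \phi_{30},\ \phi_3\phi_9,\ \phi_6\phi_{18}.
\end{align*}
Thus $e^\flat(W(E_6))=4$ and $e^\flat(W(E_8))=11$.

\subsection{Cocycles of bounded ramification}

For $s\in\Z_{(3)}$, let $\theta_s$ be the character by which tame inertia acts on the $s$-th power of a uniformizer. It has values in $\overline{\F}_3^\times$ and depends only on $s$ modulo $\Z$. If $A$ is a finite $\F_3[G_{\rm t}]$-module, let $m_A(s)$ be the multiplicity of $\theta_s$ in $A\otimes\overline{\F}_3$. We call $s>0$ \emph{admissible} if $s$ is a $3$-adic unit or $s\geq3/2$.

\begin{lem}\label{cocycles}
Let $b>0$. The number of cocycles $G\to A$ vanishing on $G^{b+}$ is at most $|A|\,q^{\sum m_A(s)}$, the sum being over the admissible $s\leq b$. For cocycles vanishing on $G^b$, the same bound holds with $s<b$.
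\end{lem}
\begin{proof}
By (ii), there are $|A|$ cocycles vanishing on $P$. Choose a finite tame Galois extension $L/K$ splitting $A$, with ramification index $e_0$. By class field theory, a cocycle restricts to a $\mathrm{Gal}(L/K)$-equivariant homomorphism $L^\times\to A$. For $s>0$ the group $G^s$ corresponds to the unit group $U_L^{\lceil e_0s\rceil}$.

Filter the cocycles by their vanishing on the $U_L^i$. For $i\geq1$, the $i$-th graded piece embeds in
$$\Hom_{\mathrm{Gal}(L/K)}(U_L^i/U_L^{i+1},A).$$
Taking invariants under inertia, and then using Galois descent for the residue field, we see that this group has order $q^{m_A(i/e_0)}$. If $i/e_0$ is not admissible, then $3\mid i$ and $i<\frac32v_L(3)$. In that case $U_L^i\subset U_L^{i+1}L^{\times3}$, and the graded piece is zero.
\end{proof}

\subsection{The group $E_6$}

We use the isomorphism $W(E_6)\simeq\mathrm{PGSp}_4(\F_3)$; see \cite{At}. As a finite group of Lie type, this group has two classes of maximal parabolic subgroups, both of order $1296$.
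\begin{itemize}
\item The first is represented by $Q_1=N_\Sigma$, where $\Sigma$ has type $3A_2$. Here $D_\Sigma\simeq\S_3$ permutes the three components faithfully.
\item The second is represented by $Q_2=N_W(C)$, where $C$ has order $3$ and $V^C=0$. It has a normal extraspecial subgroup $H$ of order $27$ with centre $C$. The quotient $Q_2/H\simeq\mathrm{GL}_2(\F_3)$ acts naturally on $H/C$, and by the determinant on $C$.
\end{itemize}
By the Borel--Tits theorem \cite{BT}, a subgroup with a nontrivial normal $3$-subgroup lies in a conjugate of $Q_1$ or $Q_2$. A subgroup of $Q_2$ acting reducibly on $H/C$ lies in a Borel subgroup, hence in a conjugate of $Q_1$. Therefore
\begin{equation}\label{cover}
e(W(E_6))\leq e(Q_1)+e_{\rm irr}(Q_2),
\end{equation}
where $e_{\rm irr}(Q_2)$ is the part of $e(Q_2)$ in which $G$ acts irreducibly on $H/C$.

\begin{lem}\label{Q1}
We have $e(Q_1)=2+\sigma(2)\leq2+x$.
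\end{lem}
\begin{proof}
We have $e(Q_1)=\frac16\sum_\psi e(\Sigma,\psi)$, the sum being over all $\psi\colon G\to\S_3$. By (i) there are $12$ tame $\psi$, and together they contribute $2$ by Lemma \ref{typeA}.

Any other $\psi$ defines a totally ramified cubic extension $L/K$. We apply Shapiro's lemma as in the proof of Lemma \ref{typeA}. By (iii), the only change is that each Swan conductor is increased by $2(d(L/K)-2)$. So $e(\Sigma,\psi)=x^{2(d(L/K)-2)}$, and these $\psi$ contribute $\sigma(2)$.
\end{proof}

\begin{lem}\label{Q2}
We have $e_{\rm irr}(Q_2)\leq1+x+x^2+x^4$.
\end{lem}
\begin{proof}
Let $\psi\colon G\to\mathrm{GL}_2(\F_3)$ be irreducible. It is tame, since the vectors fixed by $P$ form a nonzero subrepresentation.

Let $\rho\colon G\to Q_2$ be a lift of $\psi$ which is not tame, and let $b$ be its largest ramification break. The group $\rho(G^b)\subset H$ is nontrivial, abelian, and normal in $\rho(G)$. Its image in $H/C$ is a subrepresentation, and it is proper because $H$ is not abelian. Hence $\rho(G^b)=C$. Since $V^C=0$, it follows that $\Sw(\rho)=6b$.

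Consequently, a lift with $\Sw(\rho)\leq j$ is trivial on $G^{(j/6)+}$, and its reduction modulo $C$ is trivial on $G^{j/6}$. Two such reductions differ by a cocycle with values in $H/C$ which vanishes on $G^{j/6}$. Two such lifts with the same reduction differ by a cocycle with values in $C$ which vanishes on $G^{(j/6)+}$.

Let $j_1\leq j_2\leq\cdots$ list the following integers, as $s$ runs over the admissible numbers:
$$\lfloor6s\rfloor+1\ \text{ with multiplicity }m_{H/C}(s),\qquad 6s\ \text{ with multiplicity }m_C(s).$$
Let $\nu(j)$ be the number of $k$ with $j_k\leq j$. By Lemma \ref{cocycles}, at most $27q^{\nu(j)}$ lifts have Swan conductor at most $j$. By (ii), exactly $27$ of them are tame. Summation by parts gives
\begin{equation}\label{parts}
\frac1{27}\sum_{\rho\text{ not tame}}x^{\Sw(\rho)}\leq(1-x)\sum_{j\geq1}x^j\bigl(q^{\nu(j)}-1\bigr)=(1-x)\sum_{k\geq1}x^{j_k-k}.
\end{equation}

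The sequence $(j_k)$ depends only on the class of $\psi(\tau)$. There are six semisimple classes in $\mathrm{GL}_2(\F_3)$. The class of $\mathrm{diag}(1,-1)$ does not occur, since $\psi(\varphi)$ would commute with $\psi(\tau)$ and $\psi$ would be reducible. For the other five, the table gives the $s\in(0,1]$ such that $\theta_s$ occurs in $H/C$ and in $C$. The triple in brackets repeats indefinitely, increased by $6$ each time. The values $3/8$, $9/8$ and $3/4$ do not contribute, as they are not admissible.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l}
H/C&C&(j_k)&\sum_k x^{j_k-k}\\ \hline
1/8,\ 3/8&1/2&1,3,[9,9,13]&1+x+(x^5+x^6+x^8)/(1-x^3)\\
5/8,\ 7/8&1/2&[3,4,6]&(2x^2+x^3)/(1-x^3)\\
1/4,\ 3/4&1&2,[6,8,11]&x+(x^4+x^5+x^7)/(1-x^3)\\
1/2,\ 1/2&1&[4,4,6]&(x^2+2x^3)/(1-x^3)\\
1,\ 1&1&[6,7,7]&(x^4+2x^5)/(1-x^3)
\end{array}$$
By (i), each class accounts for at most $48$ homomorphisms $\psi$, and $|Q_2|=48\cdot27$. Adding the bounds \eqref{parts}, we obtain
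\begin{align*}
e_{\rm irr}(Q_2)&\leq(1-x)(1+2x)+\frac{3x^2+3x^3+2x^4+4x^5+x^6+x^7+x^8}{1+x+x^2}\\
&=1+x+x^2+x^6+\frac{x^4(4x-1)}{1+x+x^2}.
\end{align*}
For $x\leq1/3$ the last two terms add up to less than $x^4$.
\end{proof}

\begin{prop}\label{E6}
We have $\eta\geq1-2x-x^2-x^4\geq17/81$.
\end{prop}
\begin{proof}
We have $\eta=4-e(W(E_6))$. Apply \eqref{cover} together with Lemmas \ref{Q1} and \ref{Q2}.
\end{proof}

\subsection{The group $E_8$}

\begin{prop}\label{E8}
We have $e(W(E_8))\leq2\,e(W(E_6))+6+18x^3$.
\end{prop}
\begin{proof}
Let $N_1=W(E_6)\times W(A_2)\times\{\pm1\}$ be the stabilizer of a subsystem $E_6+A_2$. It contains a Sylow $3$-subgroup of $W$. Let $N_2=N_\Sigma$, where $\Sigma$ has type $4A_2$. Then $D_\Sigma\simeq\mathrm{GL}_2(\F_3)$ acts on the four components through its quotient $\S_4$. Each of these two types of subsystem forms one $W$-orbit.

Let $\rho$ contribute to $e(W)$, and put $R=\rho(P)$. We claim that, after conjugation, one of the following holds:
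\begin{itemize}
\item[(a)] $\rho(G)\subset N_1$;
\item[(b)] $\rho(G)\subset N_2$, and the projection of $\rho$ to $D_\Sigma$ is tame;
\item[(c)] $R$ has order $3$.
\end{itemize}
We may assume that $R\subset N_1$. An irreducible rational representation of a $3$-group has dimension $1$ or $2\cdot3^k$, and its image has order at most $3$ when the dimension is at most $2$. So if $R$ is not elementary abelian, it acts irreducibly on the span of $E_6$. The normalizer of $R$ then preserves that span, and (a) holds.

Suppose that $R$ is elementary abelian. As $V^R=0$, each isotypic component of $V$ is the fixed space of a subgroup of index $3$. By Lemma \ref{support} and the Dynkin diagram, the support of that subgroup has type $\emptyset$, $A_2$, $2A_2$ or $E_6$. The roots lying in the component therefore form a system of type $E_8$, $E_6$, $2A_2$ or $A_2$, respectively.

If $E_8$ occurs we are in case (c), and if $E_6$ occurs we are in case (a). Otherwise the roots in all the components form a system $4A_2$ preserved by $\rho(G)$. If the projection to $D_\Sigma$ is tame, we are in case (b). If not, $P$ stabilizes exactly one of the four copies of $A_2$. Then $G$ stabilizes it too, and (a) holds. This proves the claim.

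Case (a) contributes at most $e(N_1)$. There are four characters $G\to\{\pm1\}$, all tame, so $e(N_1)=e(W(E_6))\cdot\sigma(1)\cdot2$. Case (b) contributes at most $|\Hom(G_{\rm t},D_\Sigma)|/|D_\Sigma|=6$, by Lemma \ref{typeA}.

For case (c) we use Lemma \ref{gsp}. The derived group of $\mathrm{GSp}_4$ is simply connected. So the semisimple classes of $\mathrm{GSp}_4(\F_3)$ are determined by their similitude factor and characteristic polynomial \cite{St1}, and at most $9$ have a given similitude factor. By (i), $w_\chi\leq18$ for all $\chi$. Lemma \ref{cyclic} bounds the contribution by $18\,\sigma(4)\leq18x^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{reduction}, \ref{ranktwo} and \ref{E6} give everything except the case $(E_8,3)$. In that case Proposition \ref{E8} gives
$$e^\flat(W)-e(W)\geq11-2(4-\eta)-6-18x^3\geq2\eta-\tfrac{11}3 .$$
By Propositions \ref{reduction} and \ref{E6},
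$$T_W(x)-M(K,W)\geq x^8\Bigl((q+1)^2\eta+2\eta-\tfrac{11}3\Bigr)\geq x^8\Bigl(18\cdot\tfrac{17}{81}-\tfrac{11}3\Bigr)=\frac{x^8}9 .$$
\end{proof}

\section{The series $D_n$ in characteristic $2$}

In this section $K=\F_q((t))$ with $q$ even. As in \cite{Ke} and its appendix, we view $W(D_n)$ inside $W(B_n)$ and use generating functions.

\begin{prop}\label{Dn}
For $n\geq4$, the difference $M(K,W(D_n))-T_{W(D_n)}(x)$ is a rational function of $x$, independent of $q$, with expansion $-x^4+O(x^5)$ at $0$. In particular it is nonzero for all but finitely many $q$.
\end{prop}
\begin{proof}
A homomorphism $G\to W(B_n)=\{\pm1\}\wr\S_n$ defines an \'etale algebra $\prod L_i$ of degree $n$, together with characters $\psi_i\colon L_i^\times\to\{\pm1\}$. The representation $V$ is $\bigoplus\Ind_{L_i}^K\psi_i$. The homomorphism takes its values in $W(D_n)$ if and only if $\prod\psi_i|_{K^\times}=1$.

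We detect this condition by integrating over the compact group $K^\times/K^{\times2}$, with total measure $1$. All sums converge absolutely, since $M(K,W(B_n))$ is finite by \cite{Ke}. The exponential formula gives
\begin{equation}\label{gen}
2+\sum_{n\geq1}M(K,W(D_n))\,z^n=2\int\exp\Bigl(\sum_L\frac{x^{d(L/K)}\,h_L(a)}{|\Aut(L/K)|}\,z^{[L:K]}\Bigr)\,da .
\end{equation}
Here $L$ runs over the classes of finite separable extensions of $K$, and
$$h_L(a)=\tfrac12\sum_{\psi\colon L^\times\to\{\pm1\}}\psi(a)\,y^{\mathrm{cond}(\psi)},\qquad y=x^f .$$
We write $e$, $f$ and $\delta$ for the ramification index, residue degree and different exponent of $L/K$. We discard the class of squares, which has measure zero.

\smallskip\noindent\emph{The character sum.} The conductors of the $\psi$ are even, and $2y^{-i}$ characters have conductor at most $2i$. All of these are trivial at $a$ exactly when the differential $da/a$ has valuation at least $2i$ over $L$. So $h_L(a)=0$ if $v_L(a)$ is odd. Otherwise put $2r=v_L(da/a)=e\,v_K(da/a)+\delta$. Then
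$$h_L(a)=\sum_{i=0}^r(y^{2i}-y^{2i+2})\,y^{-i}=(1+y)(1-y^{r+1}).$$

\smallskip\noindent\emph{The sum over $L$.} Consider the totally ramified extensions of degree $e$ of the unramified extension of degree $f$. Serre's proof of \eqref{serre} shows that the terms of that sum give the law of the field defined by a random Eisenstein polynomial $\sum a_iX^i$. Denote its expectation by $\mathbf E$. The sum inside the exponential in \eqref{gen} is
$$\sum_{e,f\geq1}\frac{z^{ef}}f\,y^{e-1}\,\mathbf E[h_L(a)].$$
For odd $e$ we have $\delta=e-1$. For even $e$ we have $\delta=\min_{i\text{ odd}}(e\,v(a_i)+i-1)$. Thus $\delta=e+2k$ with probability $(1-y)y^k$, and $\mathbf E[y^{\delta/2}]=y^{e/2}/(1+y)$.

\smallskip\noindent\emph{The integral.} The classes of odd valuation have measure $\frac12$, and for them $v_K(da/a)=-1$. Then $\mathbf E[h_L(a)]$ is $0$ for odd $e$ and $1$ for even $e$. The integrand is
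$$J(z)=\prod_{e\text{ even}}(1-x^{e-1}z^e)^{-1}.$$
For $i\geq0$, the classes with $v_K(da/a)=2i$ have measure $\frac12(1-x)x^i$. For them the integrand is $B(z)F(x^iz)$, where
\begin{align*}
B(z)&=\prod_{e\geq1}(1-x^{e-1}z^e)^{-1}(1-x^ez^e)^{-1},\\
F(z)&=\prod_{e\text{ even}}(1-x^{3e/2}z^e)\prod_{e\text{ odd}}(1-x^{(3e-1)/2}z^e)(1-x^{(3e+1)/2}z^e).
\end{align*}
Write $F(z)=\sum c_mz^m$ with $c_m\in\Z[x]$. Then \eqref{gen} equals
\begin{equation}\label{wild}
J(z)+B(z)\sum_{m\geq0}\frac{(1-x)\,c_m}{1-x^{m+1}}\,z^m .
\end{equation}
Expanding $F$ gives $c_0=1$, $c_1=-x-x^2$ and $c_2=c_3=0$. In every factor of $F$ except $1-xz$, the exponent of $x$ exceeds that of $z$. So $x^{m+1}$ divides $c_m$ for $m\geq2$, and the sum over $m$ in \eqref{wild} is $1-xz$ modulo $x^5$.

\smallskip\noindent\emph{Comparison.} The conjugacy classes of $W(D_n)$ correspond to the signed cycle types with an even number of negative cycles. The types with only positive cycles of even length are counted twice. Gauss's identity
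$$\prod_{e\geq1}\frac{1-u^e}{1+u^e}=1+2\sum_{k\geq1}(-1)^ku^{k^2}$$
then gives
$$2+\sum_{n\geq1}T_{W(D_n)}(x)\,z^n=J(z)+B(z)\sum_{k\geq0}(-1)^k(xz)^{k^2}.$$
Subtracting this from \eqref{wild} leaves $-x^4z^4B(z)$ modulo $x^5$. Since $B(z)\equiv(1-z)^{-1}$ modulo $x$, the proposition follows.
\end{proof}

\begin{rem}
The equalities $c_2=c_3=0$ recover the uniform formulas for $D_2=2A_1$ and $D_3=A_3$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{class}]
Types $A$, $B$ and $C$ have uniform mass formulas by \cite{Bh} and \cite{Ke}, and $G_2$ does not by \cite{Ke}. Proposition \ref{Dn} excludes $D_n$ for $n\geq4$. Theorem \ref{main}, applied with $p=3$, excludes $F_4$, $E_6$, $E_7$ and $E_8$.
\end{proof}

\end{document}
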